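\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage[margin=3cm]{geometry}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\bbE}{{\mathbb E}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\ve}{\varepsilon}
\newcommand{\sig}{\sigma}
\newcommand{\al}{\alpha}
\newcommand{\te}{\theta}

\begin{document}
\title[A short proof of functional CLT rates]{A short proof of the functional CLT rates for $\al$-mixing triangular arrays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Hafouta's L\'evy--Prokhorov rates in the functional central limit theorem (CLT) for $\al$-mixing triangular arrays whose variance $\sig_n^2$ may grow arbitrarily slowly. The proof rests on one estimate: the conditional variance of the row sum, given the past, stays close to its mean in $L^{p/2}$, however long the row is. The rest is Burkholder's inequality and the Skorokhod embedding. The resulting bound is stronger than the original one. In particular, the rate $O(\sig_n^{-1/2+\epsilon})$, which Hafouta obtained for bounded functionals of rapidly mixing Markov chains, holds without the Markov property.
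\end{abstract}
\maketitle

\section{Introduction}
\subsection{Rates in the functional CLT}
Let $S_n=\xi_{1,n}+\dots+\xi_{n,n}$ be the row sums of a centered, weakly dependent triangular array, and let $\sig_n^2$ be the variance of $S_n$. According to the functional CLT, the partial sum process $W_n$, normalized by $\sig_n$ and with time measured by variance, converges in law to a standard Brownian motion $B$. For independent summands, bounds on the L\'evy--Prokhorov distance $d_P(W_n,B)$ are classical (see, for instance, \cite{Bor}). For non-stationary mixing arrays $\sig_n^2$ can be much smaller than $n$, and even the convergence itself is delicate; we refer to \cite{MPU,H2}.

Rates which require no growth rate of $\sig_n$ were obtained by Hafouta \cite[Theorems 2.3 and 2.5]{H}.\footnote{We use the numbering of the arXiv version of \cite{H}. That paper also contains Berry--Esseen, moderate deviations and moment estimates, which are not considered here.} These theorems allow the moments and the $\al$-mixing coefficients to deteriorate with $n$. For uniformly bounded arrays with superpolynomial $\al$-mixing and one $\phi$-mixing coefficient below $1/2$, they give
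$$
d_P(W_n,B)=O(\sig_n^{-1/4+\epsilon})\ \text{ in general},\qquad
d_P(W_n,B)=O(\sig_n^{-1/2+\epsilon})\ \text{ for Markov chains}.
$$
Later, Liu and Wang \cite{LW} obtained the rate $\sig_n^{-1/2+\epsilon}$, in Wasserstein metrics, for sequential dynamical systems with exponentially contracting transfer operators. Recently Fleming-V\'azquez and Wang \cite{FW} treated slowly mixing sequential systems by means of big and small blocks and Sakhanenko's strong approximation, assuming that $\sig_n$ grows polynomially. Neither of these results covers the arrays of \cite{H}.

In this paper we prove a single inequality, Theorem \ref{Main}, which implies both theorems of \cite{H}. It has a better exponent, and it gives the second rate above in the general case as well.

\subsection{The method and its sources}
The proof in \cite{H} begins with two alternating families of blocks and a comparison of their variances. It then uses a maximal inequality for dependent variables and Courbot's functional Berry--Esseen theorem for martingales \cite{Cou}. Its longest part is the estimate of the quadratic variation. There the blocks are grouped into larger blocks, whose length has to be optimized, and conditional expectations are approximated by ones with finite memory.

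We need none of these steps. Let $Q_k$ be the predictable quadratic variation of the martingale $\bbE[S_n|\cF_k]$, where $\cF_k$ is the past at time $k$. Then
\begin{equation}\label{Idea}
Q_k+\operatorname{Var}(S_n|\cF_k)=\bbE[Q_n|\cF_k].
\end{equation}
The right hand side is a martingale, and a direct computation (Lemma \ref{Key}) bounds the fluctuations of $\operatorname{Var}(S_n|\cF_k)$ independently of the number of summands. Hence Burkholder's inequality controls $Q_k-\bbE[Q_k]$.

The ingredients have been used before. Martingale approximation is due to Gordin \cite{Gor}, and our martingale is the one in \cite{H}. Cutting a row according to variance comes from \cite{H,H2}, and such blocks are compared with the variance of the martingale in \cite{LW}. Identity \eqref{Idea} is a non-stationary counterpart of the secondary martingale-coboundary decomposition of Korepanov, Kosloff and Melbourne \cite{KKM}, which was applied to Prokhorov rates by Antoniou and Melbourne \cite{AM}. For stationary sequences, Dedecker, Doukhan and Merlev\`ede \cite{DDM} derived almost sure rates from conditional moments of partial sums, and the two bounds on $\bbE[\xi_i\xi_j|\cF_k]$ used below are standard in that literature. Obtaining rates from the Skorokhod embedding is also an old idea \cite{Ros,HH}. Our contribution is to observe that the assumptions of \cite{H} already control the conditional variance in \eqref{Idea}, and to reduce the whole proof to this fact.

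\section{Preliminaries and main results}
\subsection{Mixing arrays and their parameters}
The setting is that of \cite{H}. Fix $2<p<q$. For each $n$, let $\zeta_{1,n},\dots,\zeta_{n,n}$ be random elements of arbitrary measurable spaces, and let $\xi_{j,n}=g_{j,n}(\zeta_{j,n})$ be centered real random variables in $L^q$. We work with one row at a time and write
$$
S_k=\sum_{j=1}^k\xi_{j,n},\qquad \sig_n=\|S_n\|_2,\qquad K_{s,n}=\max_j\|\xi_{j,n}\|_s,\qquad \cF_k=\sig\{\zeta_{j,n}:j\le k\},
$$
with $S_0=0$ and $\cF_0$ trivial. For two $\sig$-algebras, $\al(\cG,\cH)$ is the supremum of $|\bbP(E\cap F)-\bbP(E)\bbP(F)|$ over $E\in\cG$ and $F\in\cH$. Put
$$
\al_n(m)=\max_{0\le k\le n-m}\al\big(\cF_k,\sig\{\zeta_{j,n}:j\ge k+m\}\big),\qquad
\Gamma_n(m)=\sum_{m\le j\le n}\al_n(j)^{1/p-1/q}.
$$
Let $r_n$ be the least positive integer with $K_{q,n}\Gamma_n(r_n)\le 1/8$, and put $A_n=18r_n(1+K_{2,n})$. Finally, $\beta_n$ is the least number in $[1,\infty)$ such that for all $0\le a<b\le n$,
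\begin{equation}\label{Beta}
\max_{a<k\le b}\|S_k-S_a\|_2\le 4A_n\quad\Longrightarrow\quad\Big\|\max_{a<k\le b}|S_k-S_a|\Big\|_q\le\beta_nA_n.
\end{equation}
The symbol $C_p$ denotes constants which depend only on $p$ and may change from line to line.

\subsection{The rate in the functional CLT}
For $t\in[0,1]$ let
$$
v_n(t)=\min\{1\le k\le n:\ \bbE[S_k^2]\ge t\sig_n^2\},\qquad W_n(t)=S_{v_n(t)}/\sig_n.
$$
We denote by $d_P(X,X')$ the L\'evy--Prokhorov distance between the laws of two random functions on $[0,1]$, with respect to the uniform metric.\footnote{Every law below is carried by $C[0,1]$ or by a finite dimensional space of step functions, so no measurability problems arise.} It is at most $1$, and for every coupling and every $x>0$,
\begin{equation}\label{Coup}
d_P(X,X')\le x+\bbP\Big(\sup_t|X(t)-X'(t)|>x\Big).
\end{equation}
Our exponents are
$$
\gamma=\min\Big(\frac12,\,1-\frac2p\Big),\qquad \kappa=\frac{p\gamma}{p+1}=\frac{\min(p/2,\,p-2)}{p+1}.
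$$

\begin{theorem}\label{Main}
For every $n$ such that $\sig_n\ge2$,
$$
d_P(W_n,B)\le C_p\Big((\beta_n+K_{q,n})(A_n/\sig_n)^{\gamma}\Big)^{\frac p{p+1}}\sqrt{\ln\sig_n}.
$$
\end{theorem}

We have $A_n\ge 1$ and $1\le\beta_n+K_{q,n}\le (K_{q,n}+1)\beta_n$. Moreover $\kappa>\frac{p-2}{2p}$, because $p^2>(p-2)(p+1)$ and $2p>p+1$. Theorem \ref{Main} therefore yields the following.

\begin{corollary}\label{CorH}
For every $n$ such that $\sig_n\ge2$,
$$
d_P(W_n,B)\le C_p(K_{q,n}+1)A_n\beta_n\,\sig_n^{-\kappa}\sqrt{\ln\sig_n}\le C_p(K_{q,n}+1)A_n\beta_n\,\sig_n^{-\frac{p-2}{2p}}.
$$
\end{corollary}

\begin{remark}[The theorems of \cite{H}]
Theorems 2.3 and 2.5 of \cite{H} assume that $\sig_n\to\infty$ and $A_n=o(\sig_n)$. Their conclusion is
\begin{equation}\label{Old}
d_P(W_n,B)\le C_p(K_{q,n}+1)A_n\beta_n\Gamma_n(1)\Big(\sig_n^{-\frac{p-2}{2p}}|\ln\sig_n|^{3/4}+x_n^{\frac p{2p+4}}|\ln x_n|^{1/2}\Big),
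\end{equation}
where $x_n=l_n^{1/2}\sig_n^{-1}+l_n\sig_n^{-2(1-2/p)}+c_nl_n^{-1/2}$ and $l_n\le\sig_n^2/(18A_n^2)$ is a block length. In the first theorem $c_n=1$, and in the second $c_n$ is a memory coefficient which vanishes for Markov chains.

The factor $\Gamma_n(1)$ in \eqref{Old} has to be read as $\max(1,\Gamma_n(1))$. Indeed, for independent random signs $\Gamma_n(1)=0$ while $d_P(W_n,B)>0$, and the proof in \cite{H} bounds $1+\Gamma_n(1)$ by a multiple of $\Gamma_n(1)$. With this necessary convention, Corollary \ref{CorH} implies both theorems for all $2<p<q$ and all $l_n$. In fact it shows that this factor, the logarithm and the whole second summand in \eqref{Old} can be omitted.
\end{remark}

\subsection{Additional results}
Let $\al(m)=\sup_n\al_n(m)$. Let $\phi(m)$ be the supremum of $|\bbP(F|E)-\bbP(F)|$ over all $n$ and $k$, all $E\in\cF_k$ of positive probability and all $F\in\sig\{\zeta_{j,n}:j\ge k+m\}$.

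\begin{corollary}\label{CorApp}
(i) Suppose that the array is uniformly bounded, $\sig_n\to\infty$, $\sum_j\al(j)^{1/p-1/q}<\infty$, and $\phi(m)<1/2$ for some $m$. Then
$$
d_P(W_n,B)=O\big(\sig_n^{-\kappa}\sqrt{\ln\sig_n}\big).
$$
If moreover $\sum_j\al(j)^\delta<\infty$ for every $\delta>0$, then $d_P(W_n,B)=O(\sig_n^{-1/2+\epsilon})$ for every $\epsilon>0$.

(ii) For an arbitrary array, if $\sig_n^2\ge\max(4,cn)$ with $c>0$, then
$$
d_P(W_n,B)\le C_{p,c}(1+K_{q,n})(1+\Gamma_n(1))\,\sig_n^{-\kappa}\sqrt{\ln\sig_n}.
$$
\end{corollary}

\section{First step of the proof: conditional variances and blocks}\label{SecFirst}
From now on $n$ is fixed. We write $\xi_j,\sig,r,A,\beta,\Gamma$ without the index $n$, and set
$$
K=K_{q,n},\qquad \Lambda=K(1+\Gamma(1)),\qquad \te(0)=1,\qquad \te(m)=\al_n(m)^{1/p-1/q}\quad(m\ge1).
$$
With $\bbE_k=\bbE[\,\cdot\,|\cF_k]$, define for $0\le k\le n$
$$
M_k=\bbE_k[S_n],\qquad R_k=M_k-S_k=\sum_{i>k}\bbE_k[\xi_i],\qquad V_k=\bbE_k[(S_n-M_k)^2].
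$$
Thus $(M_k)$ is a martingale with $M_0=0$ and $M_n=S_n$.

\subsection{The conditional variance}
Mixing is used only in the next lemma, through McLeish's inequality \cite[Lemma 2.1]{McL}: if $1\le s\le u$ and $X\in L^u$ is $\cH$-measurable, then
\begin{equation}\label{Mc}
\big\|\bbE[X|\cG]-\bbE[X]\big\|_s\le 6\,\al(\cG,\cH)^{1/s-1/u}\|X\|_u.
\end{equation}

\begin{lemma}\label{Key}
For every $0\le k\le n$,
$$
\|R_k\|_p\le6\Lambda,\qquad \|R_k\|_2\le A,\qquad \big\|V_k-\bbE[V_k]\big\|_{p/2}\le 90\Lambda^2.
$$
\end{lemma}

\begin{proof}
By \eqref{Mc} we have $\|\bbE_k[\xi_i]\|_p\le6K\te(i-k)$, and summing over $i>k$ gives the first bound. Using $\|\bbE_k[\xi_i]\|_2\le K_{2,n}$ instead when $i-k<r$, we get $\|R_k\|_2\le rK_{2,n}+6K\Gamma(r)\le A$.

For $k<i\le j$ let $c_{ij}=\|\bbE_k[\xi_i\xi_j]-\bbE[\xi_i\xi_j]\|_{p/2}$. We estimate $c_{ij}$ across each of the two gaps. First, \eqref{Mc} with the exponents $p/2$ and $q/2$ gives
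$$
c_{ij}\le6K^2\te(i-k)^2.
$$
Second, define $s\in(1,q)$ by $1/s=2/p-1/q$. Conditioning on $\cF_i$, and then using H\"older's inequality and \eqref{Mc} with the exponents $s$ and $q$, we obtain
$$
c_{ij}\le2\big\|\xi_i\,\bbE_i[\xi_j]\big\|_{p/2}\le2K\big\|\bbE_i[\xi_j]\big\|_s\le12K^2\te(j-i)^2,
$$
where the last step is trivial if $j=i$. Taking the geometric mean, $c_{ij}\le9K^2\te(i-k)\te(j-i)$. The sum of these bounds factorizes, and so
$$
\big\|\bbE_k[(S_n-S_k)^2]-\bbE[(S_n-S_k)^2]\big\|_{p/2}\le2\sum_{k<i\le j\le n}c_{ij}\le18K^2\Gamma(1)(1+\Gamma(1))\le18\Lambda^2.
$$
Finally, $V_k=\bbE_k[(S_n-S_k)^2]-R_k^2$ and $\|R_k^2-\bbE[R_k^2]\|_{p/2}\le2\|R_k\|_p^2\le72\Lambda^2$.
\end{proof}

\subsection{The blocks}
For a partition $0=b_0<b_1<\dots<b_N=n$ we write
$$
Z_j=\max_{b_j<k\le b_{j+1}}|S_k-S_{b_j}|,\qquad 0\le j<N.
$$

\begin{lemma}\label{Blocks}
There is a partition with $N\le1+\sig^2/A^2$ and $\|Z_j\|_q\le\beta A$ for all $j$.
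\end{lemma}

\begin{proof}
Given $b_j<n$, let $b_{j+1}$ be the first $k>b_j$ with $\|S_k-S_{b_j}\|_2\ge3A$, or $n$ if there is none. For $b_j<k\le b_{j+1}$ we have $\|S_k-S_{b_j}\|_2\le3A+K_{2,n}\le4A$, so $\|Z_j\|_q\le\beta A$ by \eqref{Beta}. Since $\|R_k\|_2\le A$, every block except possibly the last satisfies $\|M_{b_{j+1}}-M_{b_j}\|_2\ge A$. These increments are orthogonal and their sum is $S_n$. Hence $(N-1)A^2\le\sig^2$.
\end{proof}

\section{The functional CLT with rates via the Skorokhod embedding}
\subsection{Classical auxiliary results}
We use three textbook facts.

First, let $s>1$ and let $X_0=0,X_1,\dots,X_N$ be a martingale. The inequalities of Doob and Burkholder \cite[Theorems 2.2 and 2.10]{HH} give
\begin{equation}\label{Burk}
\Big\|\max_j|X_j|\Big\|_s\le C_s\Big\|\Big(\sum_j(X_j-X_{j-1})^2\Big)^{1/2}\Big\|_s\le C_sN^{\max(1/2,\,1/s)}\max_j\|X_j-X_{j-1}\|_s.
\end{equation}
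The last step is Minkowski's inequality if $s\ge2$, and the subadditivity of $x^{s/2}$ if $s\le2$.

Second, let $Y_0=0,Y_1,\dots,Y_N$ be a martingale in $L^p$. The Skorokhod embedding theorem \cite[Theorem A.1]{HH} provides, on some probability space, a standard Brownian motion $B$, a filtration $(\cG_j)$ and adapted random times $0=T_0\le\dots\le T_N$ with the following properties. The sequence $Y_j'=B(T_j)$ has the same law as $(Y_j)$, and $\tau_j=T_j-T_{j-1}$ satisfies
\begin{equation}\label{Sko}
\bbE[\tau_j|\cG_{j-1}]=\bbE\big[(Y'_j-Y'_{j-1})^2\,\big|\,Y'_0,\dots,Y'_{j-1}\big],\qquad \|\tau_j\|_{p/2}\le C_p\|Y_j-Y_{j-1}\|_p^2.
\end{equation}

Third, for $0<\delta\le1$ and $x>0$,
\begin{equation}\label{Mod}
\bbP\Big(\sup\big\{|B(s)-B(t)|:\ t\in[0,1],\ s\ge0,\ |s-t|\le\delta\big\}>x\Big)\le4\delta^{-1}e^{-x^2/(16\delta)}.
\end{equation}
Indeed, any such $s$ and $t$ lie in a common interval $[i\delta,(i+2)\delta]$ with an integer $0\le i\le1/\delta$. There are at most $2/\delta$ of these intervals, and $\bbP(\sup_{u\le2\delta}|B(u)|>x/2)\le2e^{-x^2/(16\delta)}$ by the reflection principle.

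\subsection{Quadratic variation and embedding times}
Put $\nu=\max(1/4,1/p)$, so that $\gamma=1-2\nu$.

\begin{lemma}\label{Times}
Let $(Y_j,\cH_j)_{0\le j\le N}$ be a martingale with $Y_0=0$, and let
$$
U_j=\bbE[(Y_N-Y_j)^2|\cH_j]-\bbE[(Y_N-Y_j)^2].
$$
If $\|Y_j-Y_{j-1}\|_p\le h$ and $\|U_j\|_{p/2}\le h^2$ for all $j$, then the embedding times satisfy
$$
\Big\|\max_j\big|T_j-\bbE[Y_j^2]\big|\Big\|_{p/2}\le C_p(hN^\nu)^2.
$$
\end{lemma}

\begin{proof}
Conditioning does not increase $L^{p/2}$-norms, so we may take $\cH_j=\sig\{Y_0,\dots,Y_j\}$. Then $U_0=0$, and the assumptions depend only on the law of $(Y_j)$, so we may also take $Y_j=B(T_j)$.

Let $Q_j=\sum_{i=1}^j\bbE[(Y_i-Y_{i-1})^2|\cH_{i-1}]$. By the orthogonality of martingale increments, $\bbE[Q_j]=\bbE[Y_j^2]$ and $\bbE[Q_N-Q_j|\cH_j]=\bbE[(Y_N-Y_j)^2|\cH_j]$. Write
$$
T_j-\bbE[Y_j^2]=\big(T_j-Q_j\big)+\big(Q_j-\bbE[Q_j]+U_j\big)-U_j.
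$$
The first bracket is a $(\cG_j)$-martingale by \eqref{Sko}. The second equals $\bbE[Q_N|\cH_j]-\bbE[Q_N]$, so it is an $(\cH_j)$-martingale. Both start at $0$, and the increments of both have $L^{p/2}$-norm at most $C_ph^2$. We apply \eqref{Burk} with $s=p/2$ to each of them. For the last term, bounding the maximum of $|U_j|^{p/2}$ by the sum gives $\|\max_j|U_j|\|_{p/2}\le N^{2/p}h^2$.
\end{proof}

\subsection{Completing the proof}

\begin{proposition}\label{Prop}
Let $0=b_0<\dots<b_N=n$ be a partition, and let $H\ge\Lambda$ satisfy $\|Z_j\|_p\le H$ for all $j$. If $\ve:=(HN^\nu/\sig)^{p/(p+1)}<1$, then
$$
d_P(W_n,B)\le C_p\,\ve\big(1+\sqrt{\ln(1/\ve)}\big).
$$
\end{proposition}

\begin{proof}
Put $Y_j=M_{b_j}/\sig$, $\cH_j=\cF_{b_j}$ and $h=13H/\sig$, so that $(hN^\nu/\ve)^p=13^p\ve$. By Lemma \ref{Key},
$$
\|Y_j-Y_{j-1}\|_p\le(H+12\Lambda)/\sig\le h,\qquad \|U_j\|_{p/2}=\big\|V_{b_j}-\bbE[V_{b_j}]\big\|_{p/2}/\sig^2\le h^2.
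$$
Thus Lemma \ref{Times} applies. Define the non-random index $j(t)$ by $b_{j(t)}<v_n(t)\le b_{j(t)+1}$, and let $\cW(t)=Y_{j(t)}$.

We first compare $W_n$ with $\cW$. With $\Delta_j=(Z_j+|R_{b_j}|)/\sig$ we have
\begin{equation}\label{Err}
|W_n(t)-\cW(t)|\le\Delta_{j(t)},\qquad\|\Delta_j\|_p\le7H/\sig.
\end{equation}
Since $p\nu\ge1$, Markov's inequality and \eqref{Coup} give
\begin{equation}\label{First}
d_P(W_n,\cW)\le\ve+N(h/\ve)^p\le C_p\ve.
\end{equation}

Next we compare $\bbE[\cW(t)^2]$ with $t$. For $k=v_n(t)$ we have $\|S_{k-1}\|_2\le\sig\sqrt t\le\|S_k\|_2$, so $\|W_n(t)\|_2$ is within $K/\sig\le H/\sig$ of $\sqrt t$. By \eqref{Err}, the numbers $\|\cW(t)\|_2$ and $\sqrt t$ differ by at most $h$. Both are at most $\|Y_N\|_2=1$. Also $1=\|Y_N\|_2\le h\sqrt N$ by orthogonality. Therefore
$$
\big|\bbE[Y_{j(t)}^2]-t\big|\le2h\le2h^2\sqrt N\le2(hN^\nu)^2.
$$
Together with Lemma \ref{Times} and Markov's inequality, this yields
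$$
\bbP\Big(\sup_t|T_{j(t)}-t|>\ve^2\Big)\le C_p(hN^\nu/\ve)^p\le C_p\ve.
$$

Finally, the process $B(T_{j(\cdot)})$ has the same law as $\cW$. For $\delta=\ve^2$ and $x=7\ve\sqrt{\ln(1/\ve)}$, the right hand side of \eqref{Mod} is at most $4\ve$. Hence $d_P(\cW,B)\le x+C_p\ve$ by \eqref{Coup}. Adding \eqref{First} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Let $\eta=\big((\beta+K)(A/\sig)^\gamma\big)^{p/(p+1)}$. Since $d_P\le1$ and $\sig\ge2$, we may assume that $\eta<1/2$. Then $A<\sig$, so the partition of Lemma \ref{Blocks} has $N\le2\sig^2/A^2$. As $\te\le1$, we have $\Lambda\le Kr+K\Gamma(r)\le Kr+1/8$. We can therefore take $H=A(\beta+K)$ in Proposition \ref{Prop}. Since $H\ge1$ and $1-2\nu=\gamma$, this choice gives $1/\sig\le\ve\le2\eta<1$. We conclude that $d_P(W_n,B)\le C_p\,\eta\sqrt{\ln\sig}$.
\end{proof}

\section{Additional results: proof of Corollary \ref{CorApp}}
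(i) The assumptions imply that $K_{q,n}$, $r_n$ and $A_n$ are bounded, and $\kappa\to1/2$ as $p\to\infty$. By Theorem \ref{Main} it suffices to show that $\beta_n$ is bounded. In \cite{H} this is deduced from \cite[Theorem 6.17]{Book}. For completeness we include the standard argument, which goes back to Ottaviani.

Suppose that $|\xi_{j,n}|\le L$ and that $a<b$ satisfy the premise of \eqref{Beta}. Then $\|S_b-S_k\|_2\le8A_n$ for $a\le k\le b$. Removing the first $m$ summands of $S_b-S_k$ and using Chebyshev's inequality, we get
$$
\bbP\big(|S_b-S_k|>mL+x\,\big|\,\cF_k\big)\le\phi(m)+64A_n^2/x^2\quad\text{a.s.}
$$
Fix $x$ and $\rho<1/2$, independent of $n$, such that the right hand side is at most $\rho$, and put $y=mL+x$. Decomposing according to the first $l>k$ with $|S_l-S_k|>2y$ gives
$$
(1-\rho)\,\bbP\Big(\max_{k\le l\le b}|S_l-S_k|>2y\,\Big|\,\cF_k\Big)\le\bbP\big(|S_b-S_k|>y\,\big|\,\cF_k\big)\le\rho.
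$$
At that first time $|S_l-S_k|\le2y+L$. Restarting there and iterating, we obtain
$$
\bbP\Big(\max_{a<k\le b}|S_k-S_a|>i(2y+L)\Big)\le\Big(\frac\rho{1-\rho}\Big)^i,\qquad i=1,2,\dots
$$
Thus the $L^q$-norm of the maximum is bounded uniformly in $a$, $b$ and $n$, and so is $\beta_n$.

(ii) Take $b_j=j$ and $H=1+\Lambda$ in Proposition \ref{Prop}. Then $Z_j=|\xi_{j+1}|$ and $N=n\le\sig^2/c$, so $1/\sig\le\ve\le C_{p,c}H\sig^{-\kappa}$. The claim follows from the proposition if $\ve<1$, and from $d_P\le1$ otherwise. \qed

\end{document}
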